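# Optimal multimode quantum storage via cyclic refractive index control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Storage of $M$ temporal modes of light in an ensemble of $\Lambda$-type atoms inside a cavity of cooperativity $C$ is analyzed. It is proved that no choice of control fields, detunings or refractive index, however they depend on position and time, can guarantee a total efficiency above $[C/(C+M)]^2$. This limit is approached arbitrarily closely, at constant control amplitude, when the refractive index is stepped cyclically through $M$ values. At equal efficiency, the cyclic scheme holds more than twice as many modes as an idealized impedance-matched linear sweep. The exact limit for a cavity with internal loss is also found, and the requirements on the modulation and the signal are discussed.

## I. Introduction

Quantum repeaters need optical memories that are both efficient and multimode. Cavity-assisted memories have recently reached efficiencies of 90% [1,2], and more than 8000 modes have been stored at lower efficiency [3]. Kalachev and Kocharovskaya [4] proposed a multimode memory that needs neither inhomogeneous broadening nor a shaped control pulse. In their scheme a linear sweep of the refractive index during Raman interaction writes successive parts of the signal into different spin waves. Such sweeps were later related to the gradient echo memory [5], replaced by angular scanning of the control field [6], and studied in a spatially multimode cavity of optimized linewidth [7]. Because the control field also depletes the spin waves already written, the capacity is finite. It was estimated in Ref. [4] to be of the order of the cooperativity $C$.

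For one mode the optimum is known: Gorshkov *et al.* [8] showed that writing and reading each have maximum efficiency $C/(1+C)$. For many modes, capacities have been calculated protocol by protocol [9–11], and limits have been derived for particular architectures [12,13]. Nunn *et al.* [9] noted that dividing the atoms among separate memories gives a capacity linear in the optical depth. In a cavity, $M$ separately addressed parts would each have the one-way efficiency $C/(C+M)$. To our knowledge, it has remained open whether a scheme in which all atoms serve all modes can do better. The single-mode result does not decide this, since every spin wave has the full cooperativity while it is phase matched.

Here we prove that $C/(C+M)$ cannot be exceeded by any control of the individual atoms. We also show that refractive index control alone reaches this value in one uniformly illuminated sample, provided that the single sweep is replaced by a periodically repeated staircase. Switching a cavity between spin waves [14] and coupling light to a spin wave in repeated weak passes [15] have been demonstrated before. Our contributions are the exact solution of the cyclic multimode scheme and the general bound that makes it optimal.

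Section II solves the cyclic scheme and compares it with the linear sweep. Section III derives the bound. Section IV deals with the modulation and the signal shapes required.

## II. Storage and retrieval of multimode wave packets

We use the model of Ref. [4], but let the coefficients differ from atom to atom, as needed in Sec. III. A single-ended ring cavity contains $N$ three-level atoms, nearly all in the ground state. For a weak signal and vacuum noise inputs, the optical coherences $P_j$, the spin coherences $S_j$ and the cavity field $\mathcal E$ may be treated as complex amplitudes [8]. They obey

$$\dot P_j=-(\gamma_P+i\Delta_j)P_j+i\Omega_jS_j+ig_j\mathcal E,\tag{1}$$

$$\dot S_j=-(\gamma_S+i\Delta_{S,j})S_j+i\Omega_j^*P_j,\tag{2}$$

$$\dot{\mathcal E}=-(\kappa+i\Delta_c)\mathcal E+i\sum_jg_j^*P_j+\sqrt{2\kappa}\,\mathcal E_{\rm in},\tag{3}$$

$$\mathcal E_{\rm out}=\sqrt{2\kappa}\,\mathcal E-\mathcal E_{\rm in}.\tag{4}$$

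Here $\gamma_P$ and $\gamma_S$ are homogeneous decay rates and $2\kappa$ is the cavity decay rate. The Rabi frequencies $\Omega_j$, the couplings $g_j$ and the real detunings $\Delta_j,\Delta_{S,j},\Delta_c$ may depend on time. We define

$$c_j=\frac{\max_t|g_j|^2}{\kappa\gamma_P},\qquad C=\sum_jc_j.\tag{5}$$

Let $V$ be an $M$-dimensional space of input wave packets on $[0,T]$, with $\|f\|^2=\int|f|^2dt$. Writing starts from an empty memory and defines a linear map $\mathcal W$ from $V$ to the vectors $\mathbf S=(S_1,\dots,S_N)$ at time $T$. Only the spin coherences survive the holding period. Reading defines a map $\mathcal R$ from $\mathbf S$ to the output field. We denote the eigenvalues of $(\mathcal{RW})^\dagger\mathcal{RW}$ by $\eta_1\ge\dots\ge\eta_M$. The smallest, $\eta=\eta_M$, is the total efficiency guaranteed for every signal in $V$.

For the rest of this section we take a uniform sample of length $L$, with $z_j=jL/N$, $N\ge M$, $\Delta_j=\Delta>0$ and $\Delta_c=\gamma_S=0$. The couplings are $g_j=ge^{ikz_j}$ and $\Omega_j=\Omega e^{ik_c(t)z_j}$ with constant positive $g$ and $\Omega$. The only modulated quantity is the refractive index $n_c$ in $k_c=2\pi n_c/\lambda$. At each moment the cavity couples to one normalized spin wave $\mathbf b(t)$, with $b_j=e^{i(k-k_c)z_j}/\sqrt N$.

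For a weak control field, $P_j$ and $\mathcal E$ follow adiabatically. Setting their derivatives to zero gives the complex decay constant $\Omega^2/[\gamma_P(1+C)+i\Delta]$ for the component of $\mathbf S$ along $\mathbf b$, and $\Omega^2/(\gamma_P+i\Delta)$ for all orthogonal components. In the Raman limit $\Delta\gg(1+C)\gamma_P$, with the common light shift cancelled by the two-photon detuning, we obtain

$$\dot{\mathbf S}=-\gamma'(1+C\,\mathbf b\mathbf b^\dagger)\mathbf S+i\sqrt{2C\gamma'}\,\mathbf b\,\mathcal E_{\rm in},\tag{6}$$

$$\mathcal E_{\rm out}=\mathcal E_{\rm in}+i\sqrt{2C\gamma'}\,\mathbf b^\dagger\mathbf S,\tag{7}$$

where $\gamma'=\gamma_P\Omega^2/\Delta^2$. These are the equations of Ref. [4] with the cavity field eliminated.

A linear sweep passes from one spin wave to the next orthogonal one in a time $\delta$. Under the impedance-matching condition $C\gamma'\delta/2=1$, signals that are slow compared with $\delta$ are recalled in their original order with amplitude $e^{-\gamma'T}$ [4,7]. Hence

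$$\eta_{\rm lin}=\exp\left(-\frac{4}{C}\frac{T}{\delta}\right)\le e^{-4M/C}.\tag{8}$$

The right-hand side assumes that each of the $T/\delta$ spin waves carries a separate mode. This is an idealization, and Ref. [7] allots about five to each pulse.

Now divide the writing interval into $K$ cycles of $M$ slots of duration $\tau$, so that $T=KM\tau$. In slot $m$ of every cycle, set

$$n_c=n_0+m\lambda/L,\qquad m=0,\dots,M-1.\tag{9}$$

The corresponding spin waves $\mathbf b_m$ are orthonormal. Let $\chi_m(t)$ equal 1 in the slots numbered $m$ and 0 elsewhere. The amplitudes $s_m=\mathbf b_m^\dagger\mathbf S$ then evolve independently:

$$\dot s_m=-\gamma'(1+C\chi_m)s_m+i\sqrt{2C\gamma'}\,\chi_m\mathcal E_{\rm in}.\tag{10}$$

At the end of writing, $s_m=i\int_0^Tw_m\mathcal E_{\rm in}\,dt$, where

$$w_m(t)=\sqrt{2C\gamma'}\,\chi_m(t)\exp\Big[-\gamma'\!\int_t^T(1+C\chi_m)\,dt'\Big].\tag{11}$$

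The control field is off during the holding period, and the same staircase is applied again for reading. Counting time from the start of reading, we find $\mathcal E_{\rm out}=i\sum_ms_mr_m(t)$, where

$$r_m(t)=\sqrt{2C\gamma'}\,\chi_m(t)\exp\Big[-\gamma'\!\int_0^t(1+C\chi_m)\,dt'\Big].\tag{12}$$

Functions with different $m$ have disjoint supports. Put $\theta=\gamma'\tau$. From one cycle to the next $r_m$ falls and $w_m$ grows by the factor $e^{(C+M)\theta}$, so their squared norms are geometric sums:

$$\|r_m\|^2=Qe^{-2m\theta},\qquad\|w_m\|^2=Qe^{-2(M-1-m)\theta},$$

$$Q=\frac{C}{1+C}\left(1-e^{-2(1+C)\theta}\right)\frac{1-e^{-2K(C+M)\theta}}{1-e^{-2(C+M)\theta}}.\tag{13}$$

The product $\|w_m\|\|r_m\|=Qe^{-(M-1)\theta}$ does not depend on $m$. Any input $\sum_m\alpha_mw_m/\|w_m\|$ therefore returns as $-\sqrt\eta\sum_m\alpha_mr_m/\|r_m\|$, with

$$\sqrt\eta=\frac{C}{1+C}\,\frac{\sinh[(C+1)\theta]}{\sinh[(C+M)\theta]}\left(1-e^{-2K(C+M)\theta}\right).\tag{14}$$

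All $M$ modes have the same efficiency, and there is no cross talk between them.

Let $x=(C+M)\theta$. Since the derivative of $\ln(\sinh y/y)$ is at most $y/3$ for $y>0$, Eq. (14) implies

$$\sqrt\eta\ \ge\ \frac{C}{C+M}\exp\left[-\frac{x^2}{3}\,\frac{M-1}{C+M}\right]\left(1-e^{-2Kx}\right).\tag{15}$$

For many short cycles, for example $x=K^{-1/2}$ with $K\to\infty$, the efficiency tends to

$$\eta_{\max}=\left(\frac{C}{C+M}\right)^2.\tag{16}$$

This value is also approached by the full Eqs. (1)–(4). At fixed $K$ and $\theta$ there are finitely many steps, and the coefficients are constant between them. As $\Omega\to0$ the slots lengthen as $\Omega^{-2}$, while the transient after each step has a fixed duration and carries an excitation of order $\Omega^2$. The adiabatic elimination thus becomes exact, and the subsequent limit $\Delta\to\infty$ gives Eqs. (6) and (7).

A prescribed efficiency $\eta$ can therefore be guaranteed for any number of modes below

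$$M_{\max}=C\left(\eta^{-1/2}-1\right)>\frac C2\ln\frac1\eta.\tag{17}$$

Equation (8) allows at most $(C/4)\ln(1/\eta)$. The gain is more than twofold over the idealized sweep, and more than tenfold over a sweep with five spin waves per pulse. In a sweep, the modes written first wait at full amplitude under the control field. In the cyclic scheme all modes grow together, so most of the excitation arrives late and leaves early.

The repetition is essential. Suppose that $M$ pulses arrive in consecutive slots and are to be recalled in the same order, each within its own slot. Allow any waveform $\mathbf b(t)$ in Eqs. (6) and (7). Without input, and with $|\mathbf S(0)|=1$, these equations give

$$\int_0^t|\mathcal E_{\rm out}|^2dt'=1-|\mathbf S(t)|^2-2\gamma'\int_0^t|\mathbf S|^2dt'\tag{18}$$

and $e^{-2(1+C)\gamma't}\le|\mathbf S(t)|^2\le e^{-2\gamma't}$. Reading within one slot therefore has efficiency at most $h=\frac{C}{1+C}(1-e^{-2(1+C)\theta})$. The same holds for writing, whose adjoint is reading with the reversed waveform. Each pulse also waits for $M-1$ slots with the control field on, so $\eta\le h^2e^{-2(M-1)\theta}$.

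This bound coincides with Eq. (14) at $K=1$, which makes the staircase the best single-pass waveform in this regime. Maximizing over $\theta$ gives

$$\eta_{K=1}=\left(\frac{C}{1+C}\right)^2\frac{4\mu^\mu}{(2+\mu)^{2+\mu}},\qquad\mu=\frac{M-1}{1+C}.\tag{19}$$

For $1\ll M\ll C$ the loss is about $\mu\ln(2e/\mu)$, compared with $2\mu$ in Eq. (16).

As an example, take $C=1000$ and $M=50$. Equation (8) gives 0.37 with five spin waves per pulse, and its idealized right-hand side is 0.82. Equation (19) gives 0.79. Eight cycles with $x=1/2$ give $\eta\approx0.90$ by Eq. (14), close to $\eta_{\max}=0.907$.

## III. Limit of multimode quantum storage

We now return to Eqs. (1)–(4) with arbitrary, piecewise continuous coefficients and an arbitrary $M$-dimensional signal space $V$. No adiabatic, Raman or bad-cavity approximation is made. The argument covers any index modulation or angular scanning. It also covers electromagnetically induced transparency, reversible broadening and frequency combs, whenever the excitation ends in the storage level. As in bounds on optical scattering [16], we impose conservation laws locally. We combine them with the fact that each atom retains only one amplitude.

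Consider writing with a normalized input $f\in V$. The excitation taken up by atom $j$, whether kept or lost, is

$$A_j(f)=|S_j(T)|^2+|P_j(T)|^2+2\gamma_P\|P_j\|^2+2\gamma_S\|S_j\|^2.\tag{20}$$

Integrating $d(|P_j|^2+|S_j|^2)/dt$ gives $A_j=2\,{\rm Re}\int ig_jP_j^*\mathcal E\,dt$, because the control field and the detunings drop out. Put $\varepsilon=\sqrt{2\kappa}\,\|\mathcal E\|$. The Cauchy–Schwarz inequality gives $A_j^2\le c_j\varepsilon^2\cdot2\gamma_P\|P_j\|^2$. Thus an atom that absorbs must also scatter, and for $A_j>0$,

$$|S_j(T)|^2\le A_j-\frac{A_j^2}{c_j\varepsilon^2}.\tag{21}$$

Let $A=\sum_jA_j$. Equation (3) gives $A+|\mathcal E(T)|^2+\varepsilon^2=2\sqrt{2\kappa}\,{\rm Re}\int\mathcal E^*f\,dt$, so

$$A\le\varepsilon(2-\varepsilon).\tag{22}$$

Let $\sigma_j(f)=A_j/A$ be the share of atom $j$ in the total absorption, and put $u=A_j/\varepsilon$. Equation (22) then reads $\varepsilon\le2-u/\sigma_j$. Substituting in Eq. (21) and maximizing over $u$, we obtain

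$$|S_j(T)|^2\le u\varepsilon-\frac{u^2}{c_j}\le2u-u^2\left(\frac1{\sigma_j}+\frac1{c_j}\right)\le\frac{c_j\sigma_j}{c_j+\sigma_j}.\tag{23}$$

Next we apply Eq. (23) with a different input for each atom. The amplitude $S_j(T)$ is a linear functional of $f$, and atoms for which it vanishes on $V$ may be omitted from the sum below. For each remaining atom there is a unit vector $v_j\in V$ such that the functional vanishes on all inputs orthogonal to $v_j$. For any orthonormal basis $f_1,\dots,f_M$ of $V$,

$${\rm Tr}\,\mathcal W^\dagger\mathcal W=\sum_j\sum_{l=1}^M|S_j(T;f_l)|^2=\sum_j|S_j(T;v_j)|^2.\tag{24}$$

The shares $\sigma_j(v_j)$ refer to different inputs, so they need not add up to 1. However, their sum is bounded by the dimension of $V$.

To see this, note that Eq. (20) defines positive semidefinite $M\times M$ matrices through $A_j(f)=f^\dagger\mathsf A_jf$. Let $\mathsf A$ be their sum over all atoms. Each $\mathsf A_j$ vanishes on the kernel of $\mathsf A$, so we may define $\mathsf B_j=\mathsf A^{-1/2}\mathsf A_j\mathsf A^{-1/2}\ge0$, with the inverse taken on the range of $\mathsf A$. The share $\sigma_j(v_j)$ is the expectation value of $\mathsf B_j$ in the unit vector along $\mathsf A^{1/2}v_j$. As with leverage scores in statistics, it follows that

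$$\sum_j\sigma_j(v_j)\le\sum_j{\rm Tr}\,\mathsf B_j\le{\rm rank}\,\mathsf A\le M.\tag{25}$$

Finally, $c\sigma/(c+\sigma)\le a^2c+(1-a)^2\sigma$ for every real $a$. Equations (23)–(25) then give ${\rm Tr}\,\mathcal W^\dagger\mathcal W\le a^2C+(1-a)^2M$. Choosing $a=M/(C+M)$, we arrive at

$$\frac1M\,{\rm Tr}\,\mathcal W^\dagger\mathcal W\le\frac{C}{C+M}.\tag{26}$$

The mean writing efficiency of any $M$ orthonormal wave packets is thus at most $C/(C+M)$. For $M=1$ this is the limit of Ref. [8].

Reading is treated by time reversal, as in Ref. [8]. Without input, Eqs. (1)–(3) have the form $\dot{\mathbf X}=-[D+iH(t)]\mathbf X$, where $D$ is the diagonal matrix of decay rates and $H$ is Hermitian. On a reading interval $[0,T']$, the adjoint propagator is generated by $-[D-iH(T'-t)]$. Hence $\mathcal R^\dagger f$ is the spin state written by the input $f(T'-t)$ when $H(t)$ is replaced by $-H(T'-t)$. That system again has the form (1)–(3) with the same $C$. Therefore $\mathcal R^\dagger$ obeys Eq. (26) on every $M$-dimensional space.

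Let $\Pi$ project onto the stored states $\mathcal WV$, and let $\|\cdot\|_2$ denote the Hilbert–Schmidt norm. Applying the last statement to a space containing the range of $\mathcal R\Pi$ gives $\|\mathcal R\Pi\|_2^2\le CM/(C+M)$. The sum of the singular values of $\mathcal R\Pi\mathcal W$ is at most $\|\mathcal R\Pi\|_2\|\mathcal W\|_2$. Consequently

$$\sqrt\eta\ \le\ \frac1M\sum_{l=1}^M\sqrt{\eta_l}\ \le\ \frac{C}{C+M}.\tag{27}$$

A passive linear operation on the spins during the holding period cannot increase $\|\mathcal W\|_2$ and so leaves this conclusion intact. Together with Sec. II, this proves our main result: **the supremum of the guaranteed efficiency, over all controls and all $M$-dimensional signal spaces, is exactly $[C/(C+M)]^2$.** Equivalently, Eq. (17) is the greatest possible mode capacity.

Note that $C$ counts all coupled atoms and contains the homogeneous linewidth. There is thus no conflict with impedance-matched echo memories [17], whose unit cooperativity refers to the inhomogeneous width. Nor is there one with the growth of comb capacity with the number of teeth [9], since added teeth mean added atoms.

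The proof extends directly in two ways:

1. For a cavity with several modes $\nu$, each with its own input channel as in Ref. [7], set $\varepsilon^2=\sum_\nu2\kappa_\nu\|\mathcal E_\nu\|^2$ and $c_j=\max_t\sum_\nu|g_{j\nu}|^2/(\kappa_\nu\gamma_P)$. Equations (21) and (22) are unchanged, so Eq. (27) holds with $M$ the total number of spatiotemporal modes.

2. If the excited state is coupled to $d$ storage levels, each atom retains up to $d$ amplitudes. Replace $v_j$ by an orthonormal basis of the corresponding subspace of $V$, chosen to be orthogonal with respect to $\mathsf A$ as well. The shares of these vectors add up to at most ${\rm Tr}\,\mathsf B_j$, and Eq. (27) follows with $dC$ in place of $C$.

In practice, $C$ cannot be raised indefinitely by reducing $\kappa$, because the cavity has an internal loss rate $2\kappa_0$. Define $c_j^0$, $C_0$ and $\varepsilon_0$ with $\kappa_0$ in place of $\kappa$. Conservation of the excitation number gives $A\le1-\varepsilon_0^2$. This remains true for a time-dependent mirror transmission and for any passive linear network in front of the cavity. With $y=c_j^0/\sigma_j$, Eq. (21) becomes

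$$|S_j(T)|^2\le\sigma_j\left[A-\frac{A^2}{y(1-A)}\right]\le\sigma_jF(y),\qquad F(y)=\frac{\sqrt{1+y}-1}{\sqrt{1+y}+1},\tag{28}$$

where the maximum is taken at $1-A=(1+y)^{-1/2}$. The function $F$ is concave and increasing, with $F(0)=0$. We apply Jensen's inequality with the weights $\sigma_j(v_j)/M$, placing any remaining weight at $y=0$. This bounds the mean writing efficiency by $F(C_0/M)$. The time-reversed system is also passive, so

$$\eta\le\left(\frac{\sqrt{1+C_0/M}-1}{\sqrt{1+C_0/M}+1}\right)^2.\tag{29}$$

For $M=1$, the quantity in parentheses is the known limit for a cavity single-photon source [18].

The cyclic scheme reaches Eq. (29) as well. Internal loss changes Eq. (14) by setting $C=C_0\kappa_0/(\kappa+\kappa_0)$ and multiplying $\sqrt\eta$ by $\kappa/(\kappa+\kappa_0)$. In the limit of many cycles, the choice

$$\kappa=\kappa_0\sqrt{1+C_0/M}\tag{30}$$

gives $\sqrt\eta=F(C_0/M)$. A fixed mirror is therefore sufficient, and neither a switchable coupler nor additional matching resonators can raise the optimum.

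## IV. Cyclic refractive index control

The staircase needs the index range

$$\Delta n=(M-1)\lambda/L,\tag{31}$$

whatever the number of cycles. This is the smallest range that contains $M$ orthogonal plane spin waves. For $\lambda/L=10^{-5}$ and $M=50$ it is $4.9\times10^{-4}$, below the value of about $10^{-3}$ quoted for lithium niobate [4]. A sweep with five spin waves per pulse would need $2.5\times10^{-3}$. The compensating phase modulation of Ref. [4] is unnecessary, since a constant phase attached to $\mathbf b_m$ cancels between writing and reading. Only $k-k_c$ enters Eq. (6), so switching the direction of the control beam [6,14] may be used instead.

The steps need not be instantaneous. Let the transitions occupy a fraction $\varphi$ of each slot, with any periodic shape, and let $\bar B$ be the cycle average of $\mathbf b\mathbf b^\dagger$. As $\tau\to0$ at fixed $T$, the averaging theorem for linear equations shows that the propagator of Eq. (6) converges uniformly to $\exp[-\gamma'(1+C\bar B)t]$. By Eq. (18), $\mathcal R^\dagger\mathcal R$ then tends to $C\bar B(1+C\bar B)^{-1}$ for long $T$. The reversed waveform has the same average, so $\mathcal W\mathcal W^\dagger$, taken over all inputs, has the same limit. Since

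$$\bar B\ge\frac{1-\varphi}{M}\sum_m\mathbf b_m\mathbf b_m^\dagger,\tag{32}$$

at least $M$ eigenvalues of $\bar B$ are no smaller than $(1-\varphi)/M$. At worst, finite switching time replaces $C$ by $(1-\varphi)C$ in Eq. (16).

Homogeneous spin decay during writing and reading is included in Eq. (14) by the substitutions $\gamma'\to\gamma'+\gamma_S$ and $C\to C\gamma'/(\gamma'+\gamma_S)$. Inhomogeneous spin dephasing must be negligible or refocused. The rate $1/\tau$ must be small compared with $\kappa$ and $\Delta$.

The price of optimality lies in the shape of the signal. The modes (11) are $M$ interleaved pulse trains with a common rising envelope. They occupy $K$ times the bandwidth of a plain $M$-pulse train of the same total duration. The bound (27) holds for every signal space, but we have shown that index control attains it only for such matched signals.

An ordinary train can be converted to this form by linear optics. Every $w_m$ consists of the same single-slot pulse, nearly rectangular for small $x$, repeated with amplitudes proportional to $e^{px}$ in cycle $p$. A delay loop of round-trip time $M\tau$ with a variable coupler [19] can take in a train of $M$ such pulses and release it in $K$ portions with these amplitudes. The same loop, operated in reverse, gathers the output modes (12) into a single train. The loop holds light only during writing and reading, so its loss, which must be added to that of the memory, does not depend on the storage time.

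## V. Conclusion

It is shown that the best efficiency that a $\Lambda$-type ensemble in a cavity can guarantee for $M$ modes is $[C/(C+M)]^2$, and that Eq. (29) takes its place when the cavity has internal loss. The limits hold for arbitrary control of weakly excited atoms that decay independently and interact only through the cavity. Both are approached with a control field of constant amplitude by stepping the refractive index cyclically through $M$ values. Compared with an impedance-matched linear sweep, this more than doubles the mode capacity at a given efficiency and uses only one spin wave per mode. The corresponding multimode optimum for an optically thick medium in free space is not determined by our argument.
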